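\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{Freeness of Discrete Baker--Akhiezer Modules\\ on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the discrete Baker--Akhiezer module of a principally polarized abelian variety of dimension $g$ is free of rank $g!$ if and only if the theta divisor and its translates by the $g$ steps have no common point. The theta divisor may be singular. We also determine when the module is finitely generated, and show that it is then free whenever its rank is at least two. For singular theta divisors this gives commuting difference operators with matrix coefficients of size less than $g!$.
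\end{abstract}

\section{Introduction}

In this paper we find all period matrices and all steps for which the discrete Baker--Akhiezer (DBA) module of Mironov and Nakayashiki \cite{MN} is free of rank $g!$, and we study the module for the remaining values of these parameters.

Let us recall the background. In one variable, commutative rings of difference operators are obtained from algebraic curves with marked points. The two-point construction is due to Krichever \cite{Kr} and Mumford \cite{Mum}. In several variables the curve is replaced by a spectral variety, and the common eigenfunction by a module of functions on it. For differential operators such modules were introduced by Nakayashiki \cite{N1,N2}. He proved that the module of a principally polarized abelian variety $(X,\Theta)$ of dimension $g$ with non-singular $\Theta$ is free of rank $g!$. Restrictions to intersections of translates of $\Theta$ were studied in \cite{Mir,CMN}.

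The discrete version $\hat M_c$ was defined in \cite{MN}. It depends on steps $h=(h_1,\dots,h_g)$ and carries commuting actions of a ring $\T_g$ of difference operators and of the ring $A$ of regular functions on $X\setminus\Theta$. If a column $\Psi$ is a finite $\T_g$-basis of $\hat M_c$, then the equations
$$
 D(\lambda)\Psi=\lambda\Psi,\qquad \lambda\in A,
$$
define pairwise commuting matrix difference operators $D(\lambda)$. The problem is therefore to decide when $\hat M_c$ is free.

To our knowledge the best result so far is \cite[Theorem 1]{MN}: if $\Theta$ is non-singular, then $\hat M_c$ is free of rank $g!$ for uncountably many $h$. It is deduced from the differential case by discarding the zeros of countably many determinants, so it does not decide the question for a given $h$.

We show that, for arbitrary $\Theta$, the module is free of rank $g!$ exactly when the equations
$$
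 \theta(z)=\theta(z-h_1e_1)=\dots=\theta(z-h_ge_g)=0
$$
have no solution. For non-singular $\Theta$ this holds on an open dense set of $h$ which contains all small $h\in(\C^*)^g$, and for every other $h$ the module is not free of any rank. For singular $\Theta$ smaller ranks occur. We give a necessary and sufficient condition for finite generation, compute the rank, and prove freeness whenever the rank is at least two. In rank one we prove freeness if the theta divisors of the indecomposable factors of $X$ have at most isolated singularities. Without that assumption we obtain in rank one only stable freeness.

The differential case is not used. We adapt to shift operators the Koszul complex argument familiar from Castelnuovo--Mumford regularity and Skoda's theorem \cite[\S\S1.8, 9.6]{Laz}, and graded local duality. We also prove that stably free $\T_g$-modules of rank at least two are free. This is an analogue of theorems of Stafford for Weyl algebras \cite{St} and of Artamonov for quantum polynomials \cite{Ar}.

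Section 2 contains the definitions and the theorems, and section 3 their proofs. Examples are collected in section 4.

\section{Free DBA-modules on Abelian varieties}

\subsection{DBA-modules of rank $g!$}

Let $\tau$ be any point of the Siegel upper half space and $X=\C^g/(\Z^g+\tau\Z^g)$. Let $\Theta\subset X$ be the divisor of Riemann's theta function $\theta(z)=\theta_{0,0}(z,\tau)$. The variety $U=X\setminus\Theta$ is affine, and $A$ is its coordinate ring. We use the same letter for a point of $X$ and for a lift of it to $\C^g$.

Fix \emph{steps} $u_1,\dots,u_g\in\C^g$, linearly independent over $\Z$. The case treated in \cite{MN} is $u_i=h_ie_i$, where $h_i\in\C^*$ and the $e_i$ are the unit vectors. Put $u_0=0$, write $nu=\sum n_iu_i$ and $|n|=\sum n_i$ for $n\in\Z^g$, and set
$$
 s_i(z)=\theta(z-u_i),\qquad \Theta_i=\Theta+u_i,\qquad
 B=\Theta_0\cap\Theta_1\cap\dots\cap\Theta_g .
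$$

Let $\K$ be the field of meromorphic functions of $x\in\C^g$. For $c\in\C^g$ and $m\ge1$ let $M_c(m)$ be the $\K$-vector space with basis
$$
 F_{m,a}=\frac{\theta_{a/m,0}(mz+c+x,m\tau)}{\theta(z)^m},\qquad a\in\Z^g/m\Z^g .
$$
On $M_c=\bigcup_m M_c(m)$ there act the commuting operators
$$
 T_iF(z,x)=F(z,x+u_i)\,\frac{s_i(z)}{\theta(z)},\qquad 1\le i\le g,
$$
and $T_iM_c(m)\subset M_c(m+1)$. For $F\in M_c$ and $f\in\K$ define functions of $n\in\Z^g$ by $\hat F(n)=T^nF$ and $\hat f(n)=f(x+nu)$. They form the DBA-module $\hat M_c=\bigcup_m\hat M_c(m)$ and the field $\hat\K$, respectively. The ring $\T_g=\hat\K[T_1,\dots,T_g]$ acts on $\hat M_c$, with $T_i$ acting as the shift of $n_i$.

Define the Eulerian numbers $r_k$, whose sum is $g!$, by
\begin{equation}\label{euler}
 (1-t)^{g+1}\sum_{m\ge1}m^gt^m=\sum_{k=1}^g r_kt^k .
\end{equation}

\begin{theorem}\label{th1}
The $\T_g$-module $\hat M_c$ is free of rank $g!$ if and only if $B=\emptyset$. In this case it has a basis $\psi_j\in\hat M_c(d_j)$, with exactly $r_k$ of the $d_j$ equal to $k$, such that for every $m$ the elements $T^n\psi_j$, $n\in\Z^g_{\ge0}$, $|n|+d_j\le m$, form a $\hat\K$-basis of $\hat M_c(m)$.

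If $\Theta$ is non-singular and $B\ne\emptyset$, then $\hat M_c$ is neither finitely generated nor projective.
\end{theorem}

The next theorem says when steps with $B=\emptyset$ exist. For $J\subset\{1,\dots,g\}$ put
$$
 W_J=\{z\in\Theta \mid z+\C e_j\subset\Theta\ \text{ for all } j\in J\}.
$$
We use the convention $\dim\emptyset=-1$.

\begin{theorem}\label{th2}
For every $\tau$ the condition $B=\emptyset$ defines a non-empty Zariski open set of points $(u_1,\dots,u_g)\in X^g$. For the steps $u_i=h_ie_i$, the set $\Sigma$ of those $h\in\C^g$ for which $B\neq\emptyset$ is closed analytic and has the following properties.

{\rm(i)} $\Sigma\ne\C^g$ if and only if $\dim W_J<g-|J|$ for all $J$. In particular $\Sigma\neq\C^g$ if $X$ is simple.

{\rm(ii)} If $\Theta$ is non-singular, there is $\varepsilon>0$ such that $h\notin\Sigma$ whenever $0<|h_i|<\varepsilon$ for all $i$.
\end{theorem}

\subsection{DBA-modules of smaller rank}

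Consider the following properness condition, which clearly holds if $B=\emptyset$.

\medskip\noindent
{\bf (P)} For every zero $z_0$ of $\theta$, we have $\max_{1\le i\le g}|s_i(z)/\theta(z)|\to\infty$ as $z\to z_0$, $\theta(z)\ne0$.
\medskip

Let $Z$ be the scheme $U\cap\Theta_1\cap\dots\cap\Theta_g$. A module $L$ over a ring $R$ is called stably free of rank $r$ if $L\oplus R^k\simeq R^{r+k}$ for some $k$.

\begin{theorem}\label{th3}
For arbitrary $\tau$ and arbitrary steps the following are equivalent: $\hat M_c$ is finitely generated over $\T_g$; $\hat M_c$ is projective over $\T_g$; condition {\rm(P)} holds.

Under these conditions $Z$ is finite, its length $r$ satisfies $1\le r\le g!$, and $\hat M_c$ is stably free of rank $r$. If $r\ge2$, then $\hat M_c$ is free.
\end{theorem}

Recall that $(X,\Theta)$ is a product of principally polarized abelian varieties $(X_k,\Xi_k)$ with reduced irreducible $\Xi_k$ \cite[Theorem 4.3.1]{BL}. We call them the indecomposable factors.

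\begin{theorem}\label{th4}
Suppose that every $\Xi_k$ has at most finitely many singular points. Then $\hat M_c$ is free if and only if {\rm(P)} holds. The rank can be one only if all $X_k$ are elliptic curves.
\end{theorem}

The assumption is automatic for $g\le3$, since the factors are then Jacobians of curves of genus at most three. The construction recalled in the introduction gives

\begin{corollary}
If {\rm(P)} holds, and either $r\ge2$ or the assumption of Theorem \ref{th4} is satisfied, then $A$ embeds as a subring in ${\rm Mat}(r,\T_g)$.
\end{corollary}

\section{Proofs}

Let $R=\K[T_1,\dots,T_g]$ be the skew polynomial ring with $T_if(x)=f(x+u_i)T_i$. By Hilbert's basis theorem for skew polynomial rings, it is a Noetherian domain. Evaluation at $n=0$ identifies $\T_g$ with $R$ and $\hat M_c$ with $M_c$. After a translation of $x$ we may assume $c=0$. We write $M=M_0$ and $\psi=\theta(z+x)/\theta(z)$.

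\subsection{Finite generation and projectivity}

A subscript $\K$ denotes extension of scalars from $\C$ to $\K$. Since $\K$ contains the abelian functions of $x$, we can regard $x$ as a non-zero $\K$-point of $X$. The line bundle $\cP=\cO((\Theta-x)-\Theta)$ on $X_\K$ is algebraically equivalent to zero and non-trivial. We write its rational sections as functions $f\psi$, where $f$ is a rational function on $X_\K$. Every $F_{m,a}$ has this form: multiply the numerator and the denominator of $F_{m,a}/\psi$ by $\theta(z-x)$ and expand them in a basis of theta functions of order $m+1$ in $z$. Comparing dimensions we get
$$
 M(m)=H^0(X_\K,\cP(m\Theta)),\qquad M=H^0(U_\K,\cP).
$$
By the vanishing theorems for abelian varieties \cite[\S\S8, 16]{AV},
\begin{equation}\label{abvan}
 H^q(X_\K,\cP(m\Theta))=0\quad\text{unless } m>0,\ q=0\ \text{ or }\ m<0,\ q=g .
\end{equation}

Choose a birational morphism $\pi:Y\to X$, with $Y$ smooth and projective, which is an isomorphism over $X\setminus B$ and makes the ideal $(s_0,\dots,s_g)$ invertible. If $B=\emptyset$, then $Y=X$. We have
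$$
 \pi^*\Theta_i=E+D_i,\qquad D_0\cap\dots\cap D_g=\emptyset,
$$
with effective divisors $E$ and $D_i$. The $D_i$ are numerically equivalent and no curve lies in all of them, so they are nef. Let $K_Y$ be the divisor of $\pi^*(dz_1\wedge\dots\wedge dz_g)$. It is effective and exceptional.

For a divisor $D$ on $Y$ let $\cF(D)$ be the direct image of $\pi^*\cP(D)$ under the affine morphism $Y_\K\to Y$. It has the same cohomology as $\pi^*\cP(D)$. The shift of $x$ fixes every divisor defined over $\C$, and the divisor of $s_i/\theta$ on $Y$ is $D_i-D_0$. Hence $T_i$ gives an isomorphism of sheaves, semilinear over $\K$,
\begin{equation}\label{shift}
 T_i:\cF(D)\xrightarrow{\ \sim\ }\cF(D+D_0-D_i).
\end{equation}

Put
$$
 \cN_m=\cF(K_Y+mD_0),\qquad N_m=H^0(Y,\cN_m),\qquad N=\bigoplus_{m\in\Z}N_m .
$$
For $m\le0$ we have $N_m\subset N_0=H^0(X_\K,\cP)=0$. Denote the inclusion $\cN_m\to\cN_{m+1}$ by $T_0$. Then $N$ is a graded module over the Noetherian ring $S=R[T_0]$, where $T_0$ is central and all $T_i$ have degree one.

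The map $T_i:\cN_m\to\cN_{m+1}$ is an isomorphism outside $D_i$. So near each point of $Y$ one of the commuting maps $T_0,\dots,T_g$ is invertible, and for every $m$ their Koszul complex
\begin{equation}\label{koszul}
 0\to\mathcal C_{g+1}\to\dots\to\mathcal C_1\to\mathcal C_0\to0,\qquad
 \mathcal C_p=\cN_{m-p}^{\oplus\binom{g+1}{p}},
\end{equation}
is exact. On the other hand, the Koszul complex of left multiplications by the $T_i$ on $S=\bigoplus_n T^n\K$ is a free resolution of the right $S$-module $\K$. Therefore
\begin{equation}\label{tor}
 \Tor^S_p(\K,N)_m=H_p\bigl(H^0(Y,\mathcal C_\bullet)\bigr).
\end{equation}

\begin{lemma}\label{lemP}
Condition {\rm(P)} holds if and only if the support of $D_0$ is $\pi^{-1}(\Theta)$. It implies that
\begin{equation}\label{mult}
 \min_{1\le i\le g}\mult_p\Theta_i<\mult_p\Theta\qquad\text{for all }p\in\Theta .
\end{equation}
In particular it implies that all points of $B$ are singular points of $\Theta$.
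\end{lemma}

\begin{proof}
Near a point $y\in\pi^{-1}(\Theta)$ we have $s_i/\theta=t_i/t_0$, where $t_0,\dots,t_g$ are local equations of $D_0,\dots,D_g$ and have no common zero. Thus $\max_{i\ge1}|s_i/\theta|$ tends to infinity at $y$ if $y\in D_0$, and is bounded near $y$ otherwise. Since $\pi$ is proper, the first assertion follows. To get (\ref{mult}), apply (P) along a general line through $p$.
\end{proof}

\begin{proposition}\label{prop}
Finite generation of the $R$-module $M$, its projectivity, and condition {\rm(P)} are equivalent. If they hold, then $Z$ has finite length $r$ and $M$ is stably free of rank $r$. Moreover $1\le r\le g!$, and $r=g!$ if and only if $B=\emptyset$.
\end{proposition}

\begin{proof}
\emph{Step 1. If $M$ is projective, it is finitely generated.}
Suppose that $\varphi_1,\dots,\varphi_l\in M(k)$ are independent over $R$. Applying the $T^n$ with $|n|\le m$ we get $l\binom{m+g}{g}\le(m+k)^g$ for all $m$, so $l\le g!$. Take a maximal independent family and embed $M$ in a free module. The family lies in the span $L$ of finitely many basis vectors. For each $\varphi\in M$ there is $0\ne P\in R$ with $P\varphi\in L$. As $R$ is a domain, $\varphi\in L$. So $M$ is a submodule of the Noetherian module $L$.

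\smallskip
\emph{Step 2. If $M$ is finitely generated, then {\rm(P)} holds.}
Otherwise some prime divisor $\Gamma\subset\pi^{-1}(\Theta)$ is not contained in $D_0$. By (\ref{shift}) the $T_i$ do not increase the order of a pole along $\Gamma$, so this order is bounded on $M$. But $3\Theta$ has no base points, so some $\lambda\in A$ has a pole along $\Gamma$. The elements $\lambda^k\psi\in M$ give a contradiction.

\smallskip
In the remaining steps we assume (P). Then $Y\setminus D_0\simeq U$, and a multiple of $D_0$ exceeds $\pi^*\Theta$. So $D_0$ is nef and big. The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz} says that the tensor product of the canonical bundle with a nef and big line bundle has no higher cohomology. It holds over any field of characteristic zero, and gives
\begin{equation}\label{KV}
 H^q(Y,\cF(K_Y+D))=0\quad\text{if } q>0 \text{ and } D\equiv mD_0,\ m>0 .
\end{equation}

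\emph{Step 3. $M$ has a finite free resolution.}
For $m\ge g+2$ the terms of (\ref{koszul}) have no higher cohomology, so $N_m=\sum_iT_iN_{m-1}$. Hence $N$ is finitely generated. Let $G_\bullet\to N$ be a minimal graded free resolution. Each $G_j$ has a finite basis in positive degrees, and $G_j=0$ for $j>g+1$ by (\ref{tor}).

For a graded $S$-module $L$ put $\bar L=L/(T_0-1)L$. This is the direct limit of the $L_m$ under $T_0$, so the functor $L\mapsto\bar L$ is exact. Since $\bar N=\bigcup_m N_m=M$, the complex $\bar G_\bullet$ is a finite resolution of $M$ by finitely generated free $R$-modules.

\smallskip
\emph{Step 4. $M$ is projective.}
For $\emptyset\neq J\subset\{0,\dots,g\}$ put $T_J=\prod_{j\in J}T_j$ and $D_J=\sum_{j\in J}D_j$. Since $T_JS=ST_J$, localization at the powers of $T_J$ exists and is exact. For a graded module $L$ let $C(L)$ be the \v Cech complex with terms
$$
 C^p(L)=\bigoplus_{|J|=p+1}L[T_J^{-1}].
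$$
By (\ref{shift}), $N[T_J^{-1}]_m=H^0(Y\setminus D_J,\cN_m)$. By (\ref{KV}), for $q>0$,
$$
 H^q(Y\setminus D_J,\cN_m)=\varinjlim_k H^q(Y,\cF(K_Y+mD_0+kD_J))=0 .
$$
So Leray's theorem gives $H^q(C(N))_m=H^q(Y,\cN_m)$ for all $q$ and $m$.

The complex $C(S)$ splits according to monomials, exactly as for projective space. Its only non-zero cohomology groups are $H^0=S$ and the $S$-bimodule
$$
 H^g=Q:=\bigoplus_{n_0,\dots,n_g<0}\K\,T_0^{n_0}\cdots T_g^{n_g}.
$$
For $k\ge0$ we have $(G_j)_{-k}=0$. Hence the double complex $C(G_\bullet)$ yields
\begin{equation}\label{double}
 H^{g-j}(Y,\cN_{-k})\simeq H_j(Q\otimes_SG_\bullet)_{-k}.
\end{equation}

Let $G_j^\vee=\Hom_S(G_j,S)$. Pair $\eta\otimes e\in Q\otimes_SG_j$ with $\phi\in G_j^\vee$ by taking the left coefficient of $(T_0\cdots T_g)^{-1}$ in $\eta\,\phi(e)$. Using monomial bases, one sees that this identifies the additive group $(G_j^\vee)_{k-g-1}$ with the dual of the left $\K$-space $(Q\otimes_SG_j)_{-k}$. The pairing is compatible with the differentials and with $T_0$. From (\ref{double}) and Serre duality we obtain
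$$
 H^j(G_\bullet^\vee)_{k-g-1}\simeq H^j\bigl(Y_\K,\pi^*\cP^{-1}(kD_0)\bigr),\qquad k\ge0 .
$$
Here multiplication by $T_0$ corresponds to the inclusion $\cO(kD_0)\subset\cO((k+1)D_0)$. Passing to the limit over $k$ gives
$$
 \Ext^j_R(M,R)\simeq H^j(U_\K,\cP^{-1}).
$$
This vanishes for $j>0$ because $U$ is affine. Over a Noetherian ring, a finitely generated module $L$ of finite projective dimension $d>0$ has $\Ext^d_R(L,R)\neq0$. Hence $M$ is projective. Its finite free resolution then splits, so $M$ is stably free.

\smallskip
\emph{Step 5. The rank.}
By Riemann--Roch and (\ref{KV}), $\dim_\K N_m=(D_0^g)\,m^g/g!+O(m^{g-1})$. Since $\dim_\K S_m=\binom{m+g}{g}$, the rank of $M$ is
$$
 \sum_j(-1)^j\,{\rm rank}\,G_j=(D_0^g)\ge1 .
$$
As $M$ is stably free, its rank is also the $\K$-dimension of $M/\sum_{i\ge1}T_iM$. By (\ref{shift}), $T_iM=H^0(U_\K,\cP(-\Theta_i))$, so this quotient is $H^0(Z_\K,\cP)$. Thus the affine scheme $Z$ is finite, of length $r=(D_0^g)$.

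If $B=\emptyset$, then $r=(\Theta^g)=g!$. Let $B\ne\emptyset$. The divisors $E$, $D_0$ and $H=\pi^*\Theta$ come from Cartier divisors on the blow-up of the ideal $(s_0,\dots,s_g)$, and we compute there. On the blow-up $E$ is effective and non-zero, and $D_0$ is nef and relatively ample. So $kH+D_0$ is ample for large $k$, and adding $(k-1)D_0$ shows that $H+D_0$ is ample. In the sum
$$
 g!-r=(H^g)-(D_0^g)=\sum_{k=0}^{g-1}(E\cdot H^k\cdot D_0^{g-1-k})
$$
all terms are non-negative. They are not all zero, because $(E\cdot(H+D_0)^{g-1})>0$. Hence $r<g!$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

If $M$ is free of rank $g!$, then $B=\emptyset$ by Proposition \ref{prop}. If $\Theta$ is non-singular and $B\neq\emptyset$, then (P) fails by Lemma \ref{lemP}, and the same proposition gives the last assertion of the theorem.

Let $B=\emptyset$. Then $Y=X$ and $N_m=M(m)$ for $m\geq 1$. By (\ref{abvan}) all terms of (\ref{koszul}) satisfy $H^q(\mathcal C_p)=0$ for $0<q<g$. Let $\mathcal Z_p$ be the kernel of $\mathcal C_p\to\mathcal C_{p-1}$. From (\ref{tor}) and the exact sequences $0\to\mathcal Z_{p+1}\to\mathcal C_{p+1}\to\mathcal Z_p\to0$ we get injections
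$$
 \Tor_1^S(\K,N)_m\hookrightarrow H^1(\mathcal Z_2)\hookrightarrow\dots\hookrightarrow H^g(\mathcal Z_{g+1})=0 .
$$
So $G_1=0$, and $N$ is a graded free $S$-module. Its Hilbert series is $\sum m^gt^m$, and that of $S$ is $(1-t)^{-g-1}$. By (\ref{euler}), a homogeneous basis has $r_k$ elements of degree $k$. Since $T_0$ is the inclusion, it is a basis of $M$ with the stated properties. \qed

\subsection{Proof of Theorem \ref{th2}}

The set $\Delta\subset X^g$ on which $B\neq\emptyset$ is the projection of a closed subset of $X\times X^g$. So it is Zariski closed, and its preimage $\Sigma$ is closed analytic.

Let $H_1,\dots,H_g$ be abelian subvarieties of $X$ and $H=\prod H_i$. Put
$$
 W'_J=\{z\in\Theta\mid z+H_j\subset\Theta\ \text{ for all } j\in J\},
$$
and suppose that $\dim W'_J<g-|J|$ for all $J$. Consider the set of $(z,u)\in\Theta\times H$ with $z-u_i\in\Theta$ for all $i$. For $z\in\Theta$ let $J=\{j\mid z+H_j\subset\Theta\}$. Then $z\in W_J'$, and the fibre over $z$ is empty or has codimension at least $g-|J|$ in $H$. So the set has dimension less than $\dim H$, and $H\not\subset\Delta$.

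Taking $H_i=X$ we get $\Delta\ne X^g$. Next take for $H_i$ the Zariski closure of the image of $\C e_i$. Then $W'_J=W_J$, and the points $(h_1e_1,\dots,h_ge_g)$ are Zariski dense in $H$. This proves the sufficiency in (i). If $X$ is simple, then $H_i=X$ and $W_J=\emptyset$ for $J\ne\emptyset$.

Conversely, for every $h$ the set $W_J$ lies in $\Theta_0$ and in $\Theta_j$ for $j\in J$. If $\dim W_J\ge g-|J|$, it meets the intersection of the other $g-|J|$ divisors $\Theta_i$, because they are ample. Then $\Sigma=\C^g$.

If (ii) fails, there are $h^\nu\in(\C^*)^g$ tending to $0$ and points $z^\nu$ with $\theta(z^\nu)=\theta(z^\nu-h_i^\nu e_i)=0$ for all $i$. Since $X$ is compact we may assume $z^\nu\to z$. Taking difference quotients, we see that $\theta$ and all $\partial\theta/\partial z_i$ vanish at $z$. So $\Theta$ is singular. \qed

\subsection{Proof of Theorem \ref{th3}}

By Proposition \ref{prop} it remains to show that a stably free $R$-module of rank at least two is free. This is where the independence of the steps over $\Z$ is used.

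\begin{lemma}\label{lemS}
Let $P_1,P_2,P_3\in R$, and suppose that $P_1$ has non-zero constant term. Then there is $v\in\K$ such that
$$
 P_3\in RP_1+R(P_2+vP_3).
$$
\end{lemma}

\begin{proof}
Adjoin to $\K$ independent variables $v_n$, $n\in\Z^g$, and call the resulting field $\K'$. Extend the shifts to $\K'$ by $v_n\mapsto v_{n+e_i}$. Put $R'=\K'[T_1,\dots,T_g]$, $\ft=\sum T_iR'$ and $P=P_2+v_0P_3$.

The Rees ring $\bigoplus_k\ft^kw^k\subset R'[w]$ is generated over $\K'$ by the $T_i$ and the $wT_i$. It is a quotient of a skew polynomial ring in $2g$ variables, hence Noetherian. So the Artin--Rees lemma holds for $\ft$, with the usual proof. The module $L=R'/R'P_1$ satisfies $\ft L=L$. If $L'$ is the submodule generated by the class of $P$, then $L'=L'\cap\ft^kL\subset\ft L'$ for large $k$. Thus $(1-t)P\in R'P_1$ for some $t\in\ft$. In other words, there is a finite relation
\begin{equation}\label{ore}
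 \sum_n\alpha_n\,(T^nP_2+v_nT^nP_3)=\sum_n\beta_n\,T^nP_1,\qquad \alpha_n,\beta_n\in\K',\quad\alpha_0=1 .
\end{equation}

The operators $T^nP_j$ have their coefficients in $\K$. Write both sides of (\ref{ore}) with coefficients on the left, and differentiate these coefficients with respect to $v_0$. We get
\begin{equation}\label{diff}
 P_3=\sum_n\frac{\partial\beta_n}{\partial v_0}\,T^nP_1-\sum_n\frac{\partial\alpha_n}{\partial v_0}\,(T^nP_2+v_nT^nP_3).
\end{equation}

Let $\delta$ be a common denominator of the derivatives in (\ref{diff}). It is a non-zero polynomial over $\K$ in finitely many $v_n$. Choose a point $x^0$ at which its coefficients are holomorphic, and numbers $\gamma_n$, such that $\delta\neq0$ at $x=x^0$, $v_n=\gamma_n$. The points $x^0+nu$ are distinct, so there is a polynomial $v(x)$ with $v(x^0+nu)=\gamma_n$ for the finitely many $n$ involved. The substitution $v_n=v(x+nu)$ does not annihilate $\delta$, so we can make it in (\ref{diff}). It turns $T^nP_2+v_nT^nP_3$ into $T^n(P_2+vP_3)$, which proves the lemma.
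\end{proof}

By induction it suffices to show that $L\oplus R\simeq R^k$ with $k\ge3$ implies $L\simeq R^{k-1}$. Such an $L$ is the kernel of a map $R^k\to R$, $(y_j)\mapsto\sum y_jP_j$, with $\sum RP_j=R$. Permuting the $P_j$, or adding a left multiple of one of them to another, does not change the kernel up to isomorphism.

Some $P_j$, say $P_1$, has non-zero constant term. Replace $P_2$ by $P_2+vP_3$ as in Lemma \ref{lemS}. We can then make $P_3=0$. The other entries still generate $R$, so we can next make $P_3=1$, and finally make all other entries zero. Hence $L\simeq R^{k-1}$. \qed

\subsection{Proof of Theorem \ref{th4}}

The next lemma concerns only the divisors $\Theta_i$, and it holds for arbitrary $u_i\in X$. The use of the evenness of second order theta functions at the start of the proof follows Musta\c t\u a and Popa \cite[Theorem 29.2]{MuP}.

\begin{lemma}\label{lemR}
Let $g\ge2$, and let $\Theta$ be irreducible with at most finitely many singular points. If {\rm(P)} holds, then $Z$ is not a single reduced point.
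\end{lemma}

\begin{proof}
Suppose that $Z$ is a reduced point $q$. Then $s_1,\dots,s_g$ are local coordinates at $q$, and $\theta(q)\ne0$. The set $B$ is finite by Lemma \ref{lemP}, and it is non-empty because $(\Theta^g)>1$.

For $y\in\C^g$ let $V_y$ be the space of entire functions with the same multipliers as $\theta(z)\theta(z-y)$. It contains $\theta(z-w)\theta(z-y+w)$ for every $w$. Its elements are second order theta functions of $z-y/2$, so they satisfy $\phi(y-z)=\phi(z)$.

The ideal sheaf $\cJ=\pi_*\cO_Y(K_Y-2E)\subset\cO_X$ is trivial outside $B$. For $\alpha\in{\rm Pic}^0(X)$, the Leray spectral sequence and the Kawamata--Viehweg theorem give
$$
 H^1(X,\cJ(2\Theta)\otimes\alpha)\subset H^1(Y,\cO(K_Y+2D_0)\otimes\pi^*\alpha)=0 .
$$
Thus every $V_y$ maps onto $\cO_X/\cJ$. But $V_{p+p'}$ does not separate the points $p$ and $p'$, and all elements of $V_{2p}$ have zero differential at $p$. So $\cO_X/\cJ$ has length at most one, and $\cJ$ contains the ideal of some point $p\in B$.

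Let $n_1,\dots,n_g\ge1$, and let $\phi\in V_{nu}$ vanish at $p$. Then
$$
 \omega=\frac{\theta^{|n|-2}\,\phi\;dz_1\wedge\dots\wedge dz_g}{s_1^{n_1}\cdots s_g^{n_g}}
$$
is a meromorphic form on $X$. Since ${\rm div}\,\pi^*\phi+K_Y\ge2E$, we have ${\rm div}\,\pi^*\omega\ge-\sum n_iD_i$. The set $D_1\cap\dots\cap D_g$ misses $D_0$, so by Lemma \ref{lemP} it is the single point $q$. By the global residue theorem \cite[Chapter 5, \S1]{GH}, the local residues of $\pi^*\omega$ with respect to $n_1D_1,\dots,n_gD_g$ add up to zero. Therefore
\begin{equation}\label{res}
 {\rm Res}_q\,\omega=0 .
\end{equation}

First take $n=(1,\dots,1)$ and $y=\sum u_j$. Then (\ref{res}) says that every $\phi\in V_y$ which vanishes at $p$ also vanishes at $q$. Applying this to $\theta(z-w)\theta(z-y+w)$ with $w\in\Theta+p$, we get
$$
 \Theta+p\subset(\Theta+q)\cup(\Theta+y-q).
$$
The divisor $\Theta$ is irreducible, no non-zero translation preserves it, and $p\ne q$. Hence $y=p+q$ in $X$. We choose the lifts of $p$ and $q$ so that this holds in $\C^g$.

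Next fix $i\geq 1$ and take $n=(1,\dots,1)+e_i$. Let $\partial$ be the constant vector field with $\partial s_j(q)=\delta_{ij}$ for $1\le j\le g$. As a linear form in $\phi$, the residue at $q$ is a non-zero multiple of $\partial\phi(q)+a\phi(q)$, for some $a\in\C$. By (\ref{res}) there is $b\in\C$ such that
$$
 \partial\phi(q)+a\phi(q)=b\,\phi(p)\qquad\text{for all }\phi\in V_{p+q+u_i}.
$$
Substituting $\phi(z)=s_i(z+t)\theta(z-p-q-t)$ gives an identity in $t\in\C^g$:
\begin{equation}\label{ident}
 (\partial s_i+as_i)(q+t)\,\theta(p+t)-s_i(q+t)\,\partial\theta(p+t)=b\,\theta(q+t)\,s_i(p+t).
\end{equation}

If $b=0$, then near $t=0$ the function $\theta(p+t)$ vanishes on the hypersurface $s_i(q+t)=0$. By irreducibility $\Theta-p=\Theta_i-q$. This is impossible, since the first divisor is singular at $0$ and the second is not. Thus $b\ne0$.

As $s_i(q)=0$, the left side of (\ref{ident}) vanishes at $t=0$ to order at least $\mult_p\Theta$. As $\theta(q)\ne0$, we conclude that $\mult_p\Theta_i\ge\mult_p\Theta$. This holds for every $i$, contrary to (\ref{mult}).
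\end{proof}

We now prove Theorem \ref{th4}. By Theorem \ref{th3} we need only consider the case where (P) holds and $r=1$.

The module $M/T_iM$ is the space of sections of $\cP$ on $(\Theta_i\cap U)_\K$. It is stably free of rank one over the Noetherian domain $R/T_iR$, so any two of its non-zero submodules have non-zero intersection. It follows that the reduced divisor $\Theta_i\cap U$ is irreducible. Otherwise the sections vanishing on one component and the sections vanishing on all the others would be two non-zero submodules with zero intersection.

The components of $\Theta_i\cap U$ correspond to the factors $X_k$ in which $u_i$ has non-zero image. So each $u_i$, as a point of $X$, lies in exactly one factor. Then $Z=\prod Z_k$, where $Z_k\subset X_k\setminus\Xi_k$ is cut out by the translates of $\Xi_k$ by the steps lying in $X_k$. Each $Z_k$ is a reduced point. So $X_k$ contains at least $\dim X_k$ steps, and hence exactly that many. Keeping the other coordinates fixed, we see that these steps satisfy (P) on $X_k$. By Lemma \ref{lemR} every $X_k$ is an elliptic curve.

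Number the factors so that $u_i\in X_i$. Then $s_i/\theta$ has a pole only on the $i$-th component of $\Theta$, and this pole is simple. Therefore the $m^g$ elements $T^n\psi$ with $0\le n_i<m$ belong to $M(m)$. They are independent over $\K$, because the projective module $M$ is torsion-free. So they form a basis of $M(m)$, and $M=R\psi$ is free. \qed

\medskip\noindent
{\bf Remark.}
The assumption on singular points was used only to know that $\cO_X/\cJ$ has finite support. Recent preprints of Huang--Jiang \cite[Theorem 1.3]{HJ} and Meng--Popa \cite{MeP} allow one to weaken it. They show the following for irreducible $\Theta$: if $\cJ$ is a non-zero proper ideal sheaf and $\cJ(2\Theta)\otimes\alpha$ has no higher cohomology for any $\alpha\in{\rm Pic}^0(X)$, then $\cJ$ defines an integral subvariety of minimal class $[\Theta]^k/k!$. Our $\cJ$ has this vanishing property, since $R^q\pi_*\cO(K_Y-2E)=0$ for $q>0$. Granting their result, it is enough in Theorem \ref{th4} to assume that no ${\rm Sing}\,\Xi_k$ contains a positive-dimensional subvariety of minimal class in $X_k$. We have not been able to remove this last assumption, which matters only when $r=1$.

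\section{Commuting difference operators}

We apply the theorems in three cases.

\subsection{Curves of genus one and two}

For $g=1$ the module is free exactly when $h\notin\Z+\tau\Z$.

Let $X$ be the Jacobian of a curve $C$ of genus two, and identify $\Theta$ with $C\subset{\rm Pic}^1(C)$. For $u\ne0$ in $X$ the class $K_C+u$ contains a unique effective divisor $D_u$. By Riemann--Roch, a point $P\in C$ lies in $\Theta+u$ if and only if $P\le D_u$. So $\hat M_c$ is free, and gives commuting $2\times2$-matrix operators, exactly when $u_1$ and $u_2$ are non-zero in $X$ and the divisors $D_{u_1}$, $D_{u_2}$ are disjoint.

\subsection{Scalar operators: products of elliptic curves}

Let $g\ge2$, let $\tau$ be diagonal, and let $u_i=h_ie_i$. The common point of all components of $\Theta$ lies in $B$ for every $h$, so $\hat M_c$ is never free of rank $g!$. Thus one cannot simply delete the non-singularity assumption from \cite[Theorem 1]{MN}. Its exact replacement is the condition in Theorem \ref{th2}(i).

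If $h_i\notin\Z+\tau_{ii}\Z$ for all $i$, then (P) holds and $r=1$, and the operators are scalar. On the same variety, steps in general directions give rank $g!$.

\subsection{Matrix operators of size $g!-1$}

Let $\Theta$ be irreducible with a singular point $p$, so that $g\ge3$. Take general points $u_1,\dots,u_g$ of $\Theta+p$, and lift them to $\C^g$ so that they are independent over $\Z$. All $\Theta_i$ pass through $p$. The divisors $\Theta_1,\dots,\Theta_g$ are smooth and transversal there, because no non-zero constant vector field is everywhere tangent to $\Theta$.

A given point $z\ne p$ does not lie on $\Theta+u$ for general $u\in\Theta+p$. So each $\Theta_i$ lowers the dimension of $(\Theta_0\cap\dots\cap\Theta_{i-1})\setminus\{p\}$, and $B=\{p\}$. Near $p$ we have $\max_{i\geq1}|s_i(z)|\ge{\rm const}\,|z-p|$ and $\theta(z)=O(|z-p|^2)$. Hence (P) holds. The point $p$ accounts for exactly one of the $g!$ intersection points of $\Theta_1,\dots,\Theta_g$, so $r=g!-1$. By Theorem \ref{th3} the module $\hat M_c$ is free, and we get an embedding
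$$
 A\to{\rm Mat}(g!-1,\T_g).
$$
For example, the Jacobian of any hyperelliptic curve of genus three gives commuting $5\times5$-matrix difference operators in three discrete variables.

\end{document}
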